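# The determinant has tensor rank at most $n^{n/2+o(n)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Houston, Goucher and Johnston wrote the $n\times n$ determinant as a sum of $B_n=n^{n-o(n)}$ products of linear forms in the rows, where $B_n$ is the Bell number. We show that $\frac12(2\pi n)^{n/2}$ products suffice, over every commutative ring. This halves the exponent in the best known characteristic-zero bounds for the tensor rank and the Waring rank of the determinant. We also show that $(2\pi)^n\sqrt{n!}$ products suffice when all coefficients are $0$ or $\pm1$. For such formulas this is optimal up to a factor $2^{O(n)}$. The terms of our formulas are indexed by the points where $n$ translates of a periodic foam cross.

## 1. Introduction

Let $A$ be an $n\times n$ matrix of indeterminates with rows $a_1,\dots,a_n$, where $n\ge2$. A *formula with $N$ terms* is an identity

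$$
\det A=\sum_{s=1}^{N}c_s\prod_{i=1}^n\langle a_i,w_{s,i}\rangle \tag{1}
$$

with scalars $c_s$ and constant vectors $w_{s,i}$, where $\langle a,w\rangle=\sum_j a_jw_j$. The least possible $N$ over a field $\mathbb F$ is the tensor rank $\operatorname{Trank}(\det^n_{\mathbb F})$. The Waring rank $\operatorname{Wrank}(\det^n_{\mathbb F})$ is the least number of $n$-th powers of linear forms whose span contains $\det A$.

### Previous results

The Leibniz formula has $n!$ terms, and Derksen [3] reduced this to $(5/6)^{\lfloor n/3\rfloor}n!$. The main theorem of Houston, Goucher and Johnston [6] is an integer formula with $B_n$ terms. In characteristic $p>0$ only $O(p^n)$ of its terms survive.

To my knowledge, the best bounds in characteristic zero for large $n$ are those of Ju, Choi and Kim [7], from October 2026:

$$
\operatorname{Trank}(\det\nolimits^n_{\mathbb F})\le B_n-2^{n-1}+n+1,\qquad
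\operatorname{Wrank}(\det\nolimits^n_{\mathbb F})\le 2^{n-1}\,(B_n-2^{n-1}+n+1). \tag{2}
$$

All of these characteristic-zero bounds have size $n^{n-o(n)}$. The best lower bound on the tensor rank in characteristic zero is $n^{n-1}/(n-1)!$, due to Han, Ju and Kim [4].

### New results

**Theorem 1.** *For every $n\ge2$ there is a formula (1) with $c_s=\pm1$, $w_{s,i}\in\mathbb Z^n$ and*

$$
N\le \tfrac12(2\pi n)^{n/2}.
$$

*As $n\to\infty$, one can take $N\le\big((\pi+o(1))\,n\big)^{n/2}$.*

An integer identity holds over every commutative ring. In characteristic $0$ or greater than $n$, we can also apply to each term the polarization identity

$$
y_1\cdots y_n=\frac1{2^{n-1}n!}\sum_{\epsilon\in\{\pm1\}^n,\ \epsilon_1=1}\epsilon_1\cdots\epsilon_n\,(\epsilon_1y_1+\dots+\epsilon_ny_n)^n .
$$

This gives the following bounds.

**Corollary 2.** *Over every field, $\operatorname{Trank}(\det^n_{\mathbb F})\le\frac12(2\pi n)^{n/2}$. If the characteristic is $0$ or greater than $n$, then $\operatorname{Wrank}(\det^n_{\mathbb F})\le\frac14(8\pi n)^{n/2}$.*

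Both bounds are $B_n^{1/2+o(1)}$. They are smaller than those in (2) for every $n\ge1000$ (Section 6).

For formulas with small coefficients, we show that $n/2$ is the correct exponent.

**Theorem 3.** *Let $\tau_n$ be the least number of terms in an integer formula (1) with $c_s=\pm1$ and $w_{s,i}\in\{-1,0,1\}^n$. Then*

$$
e^{-n/2}\sqrt{n!}\ \le\ \tau_n\ \le\ (2\pi)^n\sqrt{n!}\,.
$$

*More generally, every formula (1) over $\mathbb C$ satisfies*

$$
\sum_{s=1}^N|c_s|\prod_{i=1}^n\|w_{s,i}\|_\infty\ \ge\ \frac{n!}{n^{n/2}}. \tag{3}
$$

The new part of Theorem 3 is the upper bound. The lower bound is the Hadamard-inequality argument that Derksen [3] used for the nuclear norm.

### The formula

Theorem 1 comes from the following identity. Let $\Lambda\subset\mathbb R^n$ be a lattice of covolume $1$, and let $t_1,\dots,t_n\in\mathbb R^n$ be generic. There are finitely many points $p\in\mathbb R^n/\Lambda$ such that, for every $i$, the point $p-t_i$ has two nearest lattice points. Let $v_i(p)$ be the difference of these two lattice points. Then

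$$
\det A=\sum_p\operatorname{sgn}\det\big(v_1(p),\dots,v_n(p)\big)\prod_{i=1}^n\langle a_i,v_i(p)\rangle . \tag{4}
$$

Each term is unchanged when $v_i(p)$ is replaced by $-v_i(p)$. For $\Lambda=\mathbb Z^n$, (4) is the Leibniz formula. When $\Lambda$ gives a dense sphere packing and the shifts are random, it has only $n^{n/2+o(n)}$ terms on average.

The identity holds for every lattice and almost all shifts, but we find good parameters by averaging. So, unlike [6], we do not give a closed-form list of the terms. We claim no improvement for small $n$ or in fixed positive characteristic. Whether the unrestricted tensor rank in characteristic zero is superexponential remains open.

### Sources of the ideas

Lattice tilings were connected to determinant formulas in [6]. Avvakumov and Karasev [2] observed that the cup product on a triangulated torus gives a formula with one term per simplex, and used this to bound the size of triangulations from below. We use the dual description of the cup product by intersections, and move each of the $n$ factors independently.

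The counting step is a standard type of computation in translative integral geometry [10]. The foam in Section 5 is the "spherical cube" of Kindler, O'Donnell, Rao and Wigderson [8], constructed as by Alon and Klartag [1]. The area estimate that improves $2\pi$ to $\pi$ is due to Novaga and Song [9]. We prove the versions of these facts that we need.

## 2. The crossing formula

Let $\Lambda\subset\mathbb R^n$ be a lattice of covolume $1$, and let $T=\mathbb R^n/\Lambda$. "Area" means $(n-1)$-dimensional measure.

A *foam* is a set $F=Q+\Lambda$, where $Q$ is a finite union of compact convex polytopes of dimension at most $n-1$. A *rounding* with foam $F$ is a locally constant map

$$
\rho:\mathbb R^n\setminus F\to\Lambda\qquad\text{with}\qquad \rho(x+z)=\rho(x)+z\quad\text{for all }z\in\Lambda .
$$

The *area* $S$ of the rounding is the area of $F/\Lambda\subset T$. Inside any ball, $F$ is contained in finitely many hyperplanes. Hence $\rho$ takes finitely many values there and is locally integrable.

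A point $y\in F$ is *regular* if $F$ coincides with a hyperplane near $y$. At such a point, let $u(y)$ be the unit normal whose first nonzero coordinate is positive. The *jump* at $y$ is

$$
v(y)=\rho\big(y+\varepsilon u(y)\big)-\rho\big(y-\varepsilon u(y)\big)\in\Lambda\qquad(\varepsilon>0\text{ small}).
$$

Both $u$ and $v$ are $\Lambda$-periodic.

For $t=(t_1,\dots,t_n)\in T^n$, the set of *crossings* is

$$
X(t)=\{p\in T:\ p-t_i\in F/\Lambda\ \text{ for all } i\}.
$$

Call $t$ *generic* if, for every $p\in X(t)$, the points $p-t_i$ are regular and their $n$ normals are linearly independent. In that case $X(t)$ is discrete and compact, hence finite. We then write $u_i(p)=u(p-t_i)$ and $v_i(p)=v(p-t_i)$.

**Proposition 4.** *For every rounding, every generic $t$ and every real matrix $A$,*

$$
\det A=\sum_{p\in X(t)}\operatorname{sgn}\det\big(u_1(p),\dots,u_n(p)\big)\prod_{i=1}^n\langle a_i,v_i(p)\rangle . \tag{5}
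$$

*Proof.* Lift the $t_i$ to $\mathbb R^n$. Let $\eta\ge0$ be a smooth radial function of integral $1$, supported in the ball of radius $\delta$ about $0$. We will take $\delta$ small. Define smooth functions

$$
\phi_i(x)=\big\langle a_i,(\rho*\eta)(x-t_i)\big\rangle .
$$

Since $\phi_i(x+z)=\phi_i(x)+\langle a_i,z\rangle$ for $z\in\Lambda$, the form $\Omega=d\phi_1\wedge\dots\wedge d\phi_n$ descends to $T$. We compute its integral in two ways.

*Global computation.* The function $h_i(x)=\phi_i(x)-\langle a_i,x\rangle$ is periodic. So on $T$ we have $d\phi_i=\alpha_i+dh_i$, where $\alpha_i=\sum_ja_{ij}\,dx_j$ is closed. Therefore $\Omega-\alpha_1\wedge\dots\wedge\alpha_n$ is exact. Since $T$ has volume $1$, Stokes' theorem gives

$$
\int_T\Omega=\det A .
$$

*Local computation.* Choose $b>0$ so small that:

- the open balls $B(p,2b)$, for $p\in X(t)$, are embedded in $T$ and pairwise disjoint;
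- in $B(p,2b)$, each $F+t_i$ coincides with the hyperplane through $p$ normal to $u_i(p)$.

The continuous function $\max_i\operatorname{dist}(x,F+t_i)$ is positive on the compact set $T\setminus\bigcup_pB(p,b)$. Take $\delta$ smaller than its minimum there, and smaller than $b$. If $\operatorname{dist}(x,F+t_i)>\delta$, then $\phi_i$ is constant near $x$. Hence $\Omega$ vanishes outside the balls $B(p,b)$.

Fix $p\in X(t)$, and abbreviate $u_i=u_i(p)$ and $v_i=v_i(p)$. Put $H(s)=\int_{\{y:\,y_1<s\}}\eta(y)\,dy$. Then $H'$ is supported in $[-\delta,\delta]$ and has integral $1$.

On a lift of $B(p,2b)$, the function $\rho(x-t_i)$ is a constant plus $v_i$ times the indicator of the half-space $\langle u_i,x-p\rangle>0$. Since $\eta$ is radial, on $B(p,b)$ we get

$$
\phi_i(x)=\text{const}+\langle a_i,v_i\rangle\,H(\langle u_i,x-p\rangle).
$$

Consequently, on $B(p,b)$,

$$
\Omega=\det(u_1,\dots,u_n)\,\prod_{i=1}^n\Big(\langle a_i,v_i\rangle\,H'(\langle u_i,x-p\rangle)\Big)\;dx_1\wedge\dots\wedge dx_n .
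$$

The $u_i$ are independent and there are finitely many $p$. So we may take $\delta$ small enough that each parallelepiped $\{x:|\langle u_i,x-p\rangle|\le\delta\text{ for all }i\}$ lies in its ball $B(p,b)$. The substitution $s_i=\langle u_i,x-p\rangle$ then gives

$$
\int_{B(p,b)}\Omega=\frac{\det(u_1,\dots,u_n)}{|\det(u_1,\dots,u_n)|}\prod_{i=1}^n\langle a_i,v_i\rangle .
$$

Summing over $p$ proves (5). ∎

## 3. Counting crossings

**Proposition 5.** *Take a rounding of area $S$, and let $t$ be uniformly distributed in $T^n$. Then $t$ is almost surely generic, and*

$$
\mathbb E\,|X(t)|\le S^n\sqrt{n!/n^n}.
$$

*Proof.* Let $D$ be a half-open fundamental parallelepiped of $\Lambda$. Finitely many of the polytopes making up $F$ meet $\overline D$. Subdivide by a finite set of hyperplanes defining these polytopes and $D$. This writes $F\cap D$ as a disjoint union of finitely many relatively open convex polytopes, which we call *cells*.

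Call the cells of dimension $n-1$ *walls*. A wall $W$ consists of regular points and has a constant normal $u_W$. Writing $|W|$ for its area, we have $\sum_W|W|=S$.

For each $n$-tuple of cells, consider the locally affine map

$$
\Psi:T\times W_1\times\dots\times W_n\to T^n,\qquad (p,y_1,\dots,y_n)\mapsto(p-y_1,\dots,p-y_n).
$$

The points of $X(t)$ correspond bijectively to the preimages of $t$ under all these maps together. The target has dimension $n^2$. If some $W_i$ is not a wall, the domain has smaller dimension, so the image has measure zero.

If all the $W_i$ are walls, the domain has dimension $n+n(n-1)=n^2$. Split the tangent space of the $i$-th factor of the target as $\mathbb Ru_{W_i}\oplus u_{W_i}^\perp$. The derivative of $\Psi$ is then block triangular. One diagonal block is $\dot p\mapsto(\langle u_{W_i},\dot p\rangle)_{i=1}^n$. The other is minus the identity on $\bigoplus_i u_{W_i}^\perp$. So the absolute Jacobian of $\Psi$ is the constant $|\det(u_{W_1},\dots,u_{W_n})|$. If this constant is zero, the image again has measure zero.

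Every $t$ outside these finitely many null sets is generic. The change of variables formula gives

$$
\mathbb E\,|X(t)|=\sum_{W_1,\dots,W_n}|\det(u_{W_1},\dots,u_{W_n})|\prod_{i=1}^n|W_i|, \tag{6}
$$

where the sum is over ordered tuples of walls.

The matrix $M=\sum_W|W|\,u_Wu_W^{\mathsf T}$ is positive semidefinite with trace $S$. By the arithmetic–geometric mean inequality, $\det M\le(S/n)^n$. By the Cauchy–Binet formula,

$$
\sum_{W_1,\dots,W_n}\det(u_{W_1},\dots,u_{W_n})^2\prod_{i=1}^n|W_i|=n!\,\det M\le n!\,(S/n)^n .
$$

The weights $\prod_i|W_i|$ sum to $S^n$. Applying the Cauchy–Schwarz inequality to (6) therefore gives

$$
\mathbb E\,|X(t)|\le\big(S^n\cdot n!\,(S/n)^n\big)^{1/2}=S^n\sqrt{n!/n^n}.\qquad ∎
$$

**Corollary 6.** *A rounding of area $S$ yields a formula (1) with $c_s=\pm1$, $w_{s,i}\in\mathbb Z^n$ and*

$$
N\le S^n\sqrt{n!/n^n}.
$$

*If $\Lambda=\mathbb Z^n$, the vectors $w_{s,i}$ can be taken to be jumps of the rounding.*

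*Proof.* Choose a generic $t$ for which $|X(t)|$ is at most its mean. Write $\Lambda=L\mathbb Z^n$ with $\det L=1$, taking $L=I$ if $\Lambda=\mathbb Z^n$. Apply (5) to the matrix $AL^{-1}$. The left side is $\det A$. The linear factors on the right become $\langle a_i,L^{-1}v_i(p)\rangle$, and $L^{-1}v_i(p)\in\mathbb Z^n$.

The two sides are integer polynomials that agree on all real matrices, so they are equal as polynomials. ∎

It remains to find roundings of area $O(\sqrt n)$.

## 4. Proof of Theorem 1

Let $P$ be the Voronoi cell of $\Lambda$ at the origin. It is a convex polytope of volume $1$. Mapping each point to its nearest lattice point is a rounding with foam $\partial P+\Lambda$. At a regular point there are exactly two nearest lattice points, and the jump is a positive multiple of the normal. So (5) becomes (4).

Each facet of $P$ lies in the perpendicular bisector of $0$ and some $v\in\Lambda\setminus\{0\}$. Let $C_v$ be the pyramid over this facet with apex $0$, and put $C_v=\emptyset$ if $v$ gives no facet. The pyramid has height $|v|/2$, so its base has area $2n\operatorname{vol}(C_v)/|v|$. The facets are identified in pairs in $T$. Therefore

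$$
S=n\sum_{v\ne0}\frac{\operatorname{vol}C_v}{|v|},\qquad\qquad\sum_{v\neq0}\operatorname{vol}C_v=1. \tag{7}
$$

Let $r$ be the radius of the ball of volume $1$, so that $r^{-n}=\pi^{n/2}/\Gamma(\frac n2+1)$. The duplication formula for $\Gamma$ gives

$$
\frac{n!}{\Gamma(\frac n2+1)^2}=\frac{2^n\,\Gamma(\frac{n+1}2)}{\sqrt\pi\,\Gamma(\frac n2+1)}=\frac{2^n}{\pi}\int_0^\pi\sin^n x\,dx\le2^n .
$$

Hence

$$
(n/r)^n\sqrt{n!/n^n}=(\pi n)^{n/2}\frac{\sqrt{n!}}{\Gamma(\frac n2+1)}\le(2\pi n)^{n/2}. \tag{8}
$$

### The bound for all $n$

The Minkowski–Hlawka theorem [5] gives a lattice packing of balls in $\mathbb R^n$ with density at least $2^{1-n}$. Scale its lattice to covolume $1$, and let $\lambda$ be the length of a shortest nonzero vector. The density bound says that $(\lambda/(2r))^n\ge2^{1-n}$, that is, $\lambda^n\ge2r^n$.

By (7) we have $S\le n/\lambda$, so $S^n\le\frac12(n/r)^n$. Corollary 6 and (8) now give

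$$
N\le\tfrac12(2\pi n)^{n/2}.
$$

### The asymptotic refinement

By Corollary 6 and (8), the second assertion of Theorem 1 follows from the next lemma. Novaga and Song [9] obtained this estimate by averaging over lattices. We include a short proof by the same method.

**Lemma 7.** *As $n\to\infty$, there are lattices of covolume $1$ whose nearest-point rounding has area $S\le(2^{-1/2}+o(1))\,n/r$.*

*Proof.* Siegel's mean value theorem [11] provides a probability measure on lattices of covolume $1$ such that

$$
\mathbb E\sum_{v\in\Lambda\setminus\{0\}}f(v)=\int_{\mathbb R^n}f
$$

for every bounded, compactly supported, Riemann integrable $f$. Draw $\Lambda$ from this measure.

Fix $0<\theta<\sqrt2$. Let $B$ be the closed ball of volume $n$ centred at $0$, and let $R\ge r$ be its radius. We show that

$$
Y=\sum_{0<|v|\le\theta R}\operatorname{vol}C_v
$$

has small expectation. Put $\beta=2^{-1/n}$. Exactly half the volume of $C_v$ lies in the half-space $G_v=\{x:\langle x,v\rangle\ge\beta|v|^2/2\}$. The pyramids have disjoint interiors, so

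$$
\tfrac12Y\le\operatorname{vol}(P\setminus B)+\sum_{0<|v|\le\theta R}\operatorname{vol}(B\cap G_v). \tag{9}
$$

For the first term of (9), let $m(x)=|\Lambda\cap(x+B)|$. Then

$$
\int_Pm=n,\qquad\int_Pm^2=\sum_{v\in\Lambda}\operatorname{vol}\big(B\cap(B+v)\big).
$$

By Siegel's theorem the last sum has expectation $n+n^2$. Thus $\mathbb E\int_P(m-n)^2=n$. Since $m=0$ on $P\setminus B$, it follows that $\mathbb E\operatorname{vol}(P\setminus B)\le1/n$.

For the second term, note that every $x\in B\cap G_v$ satisfies $|x-\beta v/2|^2\le R^2-\beta^2|v|^2/4$. Writing $|v|=sR$, we get

$$
\operatorname{vol}(B\cap G_v)\le n(1-\beta^2s^2/4)^{n/2}.
$$

By Siegel's theorem, the sum in (9) has expectation at most

$$
n^3\int_0^\theta s^{n-1}(1-\beta^2s^2/4)^{n/2}\,ds .
$$

This is exponentially small in $n$. Indeed $\beta\to1$, and $s^2(1-s^2/4)=1-(1-s^2/2)^2$ is bounded above by a constant less than $1$ on $[0,\theta]$.

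So for large $n$ we have $\mathbb EY\le3/n$, and hence $Y\le6/n$ with probability at least $1/2$. By Siegel's theorem again, the probability that $\Lambda$ has a nonzero vector shorter than $r/2$ is at most $2^{-n}$. Some lattice therefore has $Y\le6/n$ and no such vector. For this lattice, (7) gives

$$
S\le\frac n{\theta R}+\frac{2nY}{r}\le\frac nr\Big(\frac1\theta+\frac{12}n\Big).
$$

Since $\theta<\sqrt2$ was arbitrary, the lemma follows. ∎

This completes the proof of Theorem 1.

## 5. Proof of Theorem 3

### The upper bound

We construct a rounding for $\mathbb Z^n$ with small area and small jumps, following [8] and [1]. This section does not use Section 4, so it also gives a second proof of the bound $n^{n/2+o(n)}$.

**Lemma 8.** *There is a compact convex polytope $K\subset(0,1)^n$ with nonempty interior such that $\operatorname{area}(\partial K)<2\pi\sqrt n\,\operatorname{vol}K$.*

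*Proof.* On $[0,1]^n$ put $g(x)=\prod_j\sin(\pi x_j)$. Then $\int|\nabla g|^2=\pi^2n\int g^2$. The function $\log g$ is strictly concave on the open cube. So for $0<h<1$, the set $K_h=\{g^2\ge h\}$ is a convex body in $(0,1)^n$ with boundary $\{g^2=h\}$.

The coarea formula and the Cauchy–Schwarz inequality give

$$
\int_0^1\operatorname{area}(\partial K_h)\,dh=2\int g\,|\nabla g|<2\pi\sqrt n\int g^2=2\pi\sqrt n\int_0^1\operatorname{vol}(K_h)\,dh .
$$

The inequality is strict because $|\nabla g|$ is not proportional to $g$. Hence some $K_h$ satisfies the required strict inequality. Volume and surface area are continuous on convex bodies, so a sufficiently close inscribed polytope satisfies it too. ∎

**Lemma 9.** *There is a rounding for $\mathbb Z^n$ of area at most $2\pi\sqrt n$ whose jumps all lie in $\{-1,0,1\}^n$.*

*Proof.* Take $K$ from Lemma 8. Let $q_1,q_2,\dots$ be independent uniform points of $[0,1)^n$, and put

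$$
U_j=\operatorname{int}K+q_j+\mathbb Z^n .
$$

Almost surely the $q_j$ are dense in the torus, so the open sets $U_j$ cover $\mathbb R^n$. By compactness of the torus, $U_1,\dots,U_J$ already cover it for some finite $J$. Define

$$
F=\bigcup_{j\ge1}\Big(\partial U_j\setminus\bigcup_{k<j}U_k\Big).
$$

The terms with $j>J$ are empty. A facet with finitely many open polytopes removed is a finite union of compact convex polytopes, so $F$ is a foam.

*The rounding.* For $x\notin F$, let $j$ be the least index with $x\in U_j$. Let $\rho(x)$ be the unique $z\in\mathbb Z^n$ with $x\in\operatorname{int}K+q_j+z$. This map commutes with integer translations.

For each $k<j$, the point $x$ lies in none of $U_1,\dots,U_k$. Since $x\notin F$, it does not lie in $\partial U_k$ either. Hence $j$ and $z$ are constant near $x$, and $\rho$ is a rounding.

*The jumps.* The vector $x-\rho(x)$ always lies in $\bigcup_{j\le J}(K+q_j)$, which is a compact subset of $(0,2)^n$. Approaching a regular point from its two sides shows that every coordinate of the jump has absolute value less than $2$. Jumps are integer vectors, so they lie in $\{-1,0,1\}^n$.

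*The area.* A fixed point lies in $U_k$ with probability $\operatorname{vol}K$, independently for different $k$. Conditioning on $q_j$ and using Fubini's theorem, we get

$$
\mathbb E\,S\le\sum_{j\ge1}(1-\operatorname{vol}K)^{j-1}\operatorname{area}(\partial K)=\frac{\operatorname{area}(\partial K)}{\operatorname{vol}K}<2\pi\sqrt n .
$$

So some outcome has $S\le2\pi\sqrt n$. ∎

Applying Corollary 6 to this rounding gives

$$
\tau_n\le(2\pi\sqrt n)^n\sqrt{n!/n^n}=(2\pi)^n\sqrt{n!}\,.
$$

### The lower bound

Consider the linear functional that sends the monomial $\prod_ia_{i,f(i)}$ to $\operatorname{sgn}f$ if $f$ is a permutation, and to $0$ otherwise. It sends $\det A$ to $n!$, and it sends $\prod_i\langle a_i,w_i\rangle$ to $\det(w_1,\dots,w_n)$. Applying it to (1) and using Hadamard's inequality gives

$$
n!=\sum_sc_s\det(w_{s,1},\dots,w_{s,n})\le n^{n/2}\sum_s|c_s|\prod_i\|w_{s,i}\|_\infty .
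$$

This is (3). Since $n!\ge(n/e)^n$, it follows that $\tau_n\ge n!/n^{n/2}\ge e^{-n/2}\sqrt{n!}$. This completes the proof of Theorem 3.

## 6. Comparison with the Bell numbers

The fibres of a map $\{1,\dots,n\}\to\{1,\dots,k\}$ form a set partition, and each partition arises from at most $k!$ maps. Hence $B_n\ge k^n/k!$.

Taking $k=\lceil n/\ln n\rceil$, and using $B_n\le n^n$, gives $B_n=n^{n-o(n)}$. So the bounds of Corollary 2 are $B_n^{1/2+o(1)}$.

For the explicit range, let $n\ge1000$ and $k=\lceil n/5\rceil$. From $\ln k!\le(k+1)\ln k-k+1$ we get

$$
\ln B_n\ge(n-k-1)\ln k+k-1\ge n\big(0.798\ln(n/5)+0.199\big).
$$

Therefore

$$
\tfrac1n\ln B_n-\tfrac12\ln(2\pi n)\ge0.298\ln n-2.005>0 .
$$

Thus $B_n>(2\pi n)^{n/2}$. Since $2^{n-1}\le\frac12(2\pi n)^{n/2}$, we conclude that

$$
B_n-2^{n-1}+n+1>\tfrac12(2\pi n)^{n/2}.
$$

So Corollary 2 improves both bounds in (2) for all $n\ge1000$. We have not optimized this threshold.
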